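\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\sing{\mathrm{sing}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\LARGE Noncritical defining functions via peak points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of Forstneri\v c's theorem that a principal hypersurface $A$
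in a Stein manifold has a defining function whose critical set is $A_\sing$.
A minimality argument reduces the problem to a neighborhood of one peak point, where
it becomes a problem on a polydisc. No earlier result on noncritical functions is used.

\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Stein manifold, divisor, noncritical function, peak point

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32E10, 32E30, 32C25
}
\end{quote}

\section{Introduction}\label{sec:intro}

This note contains a new proof of the following theorem of Forstneri\v c
\cite[Theorem 1.1]{F2018}. For background on Stein manifolds see \cite{Hormander}
and \cite{F2017}. All manifolds are assumed to have positive dimension.

\begin{theorem}\label{th:main}
Let $X$ be a Stein manifold and $A\subset X$ a closed complex hypersurface. Suppose that
$A$ is the zero set of a continuous function $X\to\C$ which, near $A$, is holomorphic
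with divisor $A$. Then $A$ is the divisor of a function $f\in\Ocal(X)$ such that
\[
	\mathrm{Crit}(f)=A_\sing.
\]
\end{theorem}

When $H^2(X;\Z)=0$, all divisors on $X$ are principal and the hypothesis is automatic.
One thus recovers \cite[Corollary 1.2]{F2018}.

\begin{corollary}
In a Stein manifold $X$ with $H^2(X;\Z)=0$, each closed complex hypersurface $A$ is the
divisor of some $f\in\Ocal(X)$ with $\mathrm{Crit}(f)=A_\sing$.
\end{corollary}

By Oka's solution of the second Cousin problem, the hypersurface in Theorem \ref{th:main}
has a holomorphic defining function $h$. We shall remove the unwanted critical points
by multiplying $h$ by an exponential.

\begin{theorem}\label{th:exp}
Let $X$ be a Stein manifold, $h\in\Ocal(X)$, and $A=h^{-1}(0)$. Let $K\subset X$ be a compact
$\Ocal(X)$-convex set, possibly empty, such that $h$ has no critical points in $K\setminus A$.
For every $\epsilon>0$ there is $g\in\Ocal(X)$ such that $|g|<\epsilon$ on $K$ and $he^g$ has
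no critical points in $X\setminus A$.
\end{theorem}

Taking $h=1$ and $K=\varnothing$ gives a noncritical function on any Stein manifold.
This case is due to Gunning and Narasimhan \cite{GN} in dimension one, and to Forstneri\v c
\cite{F2003} in general.

Let us compare our argument with that of \cite{F2018}, the only earlier proof of
Theorem \ref{th:main} known to us. That proof adapts the method of \cite{F2003}, enlarging
a strongly pseudoconvex domain by convex bumps and totally real handles. The bumps
require Fatou--Bieberbach maps and the splitting lemma for biholomorphic maps
\cite[Theorem 4.1]{F2003}, which was proved by an iteration of Nash--Moser type. The handles
require strongly pseudoconvex handlebodies and Mergelyan approximation. A separate step
along $A$ uses interpolation, together with stability and genericity lemmas from \cite{F2016}.

None of these tools is needed here, because we shrink a compact set instead of enlarging
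a domain. If the critical points could not be removed from some compact set, there would be
a minimal such set. It then suffices to remove them near a single peak point, at the cost of
a small change elsewhere. Multiplying local coordinates by a high power of the peak function
maps the whole set into a polydisc. The correction is found on this polydisc, with a Cauchy
integral in one variable, and is pulled back to $X$. In particular, the proof of
Theorem \ref{th:exp} involves no gluing and no approximation theorem on $X$.

Besides the theorems of Sard and Baire, we use the following classical facts.
For (i) and (ii) see \cite{Hormander}; (iii) is the gradient inequality of \L ojasiewicz
(see \cite[\S 6]{BM}).
\begin{itemize}
\item[(i)] A connected Stein manifold embeds as a closed complex submanifold of some $\C^N$,
and the additive Cousin problem is solvable on it.
\item[(ii)] On a convex domain in $\C^n$, holomorphic functions are locally uniform limits
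of polynomials, and finitely many holomorphic functions without common zeros generate
the unit ideal.
\item[(iii)] If $\rho$ is real analytic and $\rho(x_0)=0$, then $|d\rho|\ge c|\rho|^\theta$
near $x_0$ for some $c>0$ and $0<\theta<1$.
\end{itemize}

Several ideas are borrowed. Composing a generic polynomial with a map that avoids its critical
points comes from \cite[\S 3]{F2003}, as does the treatment of dimension one in Step 1 below;
for our purpose one explicit shear suffices. Gluing by a bounded additive splitting and a fixed
point is standard in Oka theory \cite[Chapter 5]{F2017}. Steps 2 and 3 below are close to the
version of An, Du, Guo, Wang and Xie \cite[\S 2.2]{ADGWX}, who, following work of OpenAI, also
change source coordinates in order to glue in one variable. Distance functions from generic
points go back to Andreotti and Frankel \cite{AF}, and the minimal set is modelled on the
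usual construction of the Shilov boundary. What we believe to be new is the reduction of the
global problem to a polydisc in Lemmas \ref{lem:peak} and \ref{lem:remove}.
The further results of \cite{F2018}, on higher codimension and on jet interpolation,
are not treated here.

\section{Proof of Theorems \ref{th:main} and \ref{th:exp}}\label{sec:proofs}

For a compact set $K$ we write $\|g\|_K=\sup_K(|g|+|dg|)$, using a fixed Hermitian metric.
We start with the problem on the closed unit polydisc $\Delta\subset\C^n$.
Given $s\in(0,1)$, put
\[
	\Delta^-=\{z\in\Delta:\Re z_1\le s\},\qquad \Delta^+=\{z\in\Delta:\Re z_1\ge s\}.
\]

\begin{proposition}\label{prop:polydisc}
Let $\phi$ be holomorphic in a neighborhood of $\Delta^+$. For every $\epsilon>0$ there is a
polynomial $Q$ such that $\|Q\|_{\Delta^-}<\epsilon$ and $\phi+Q$ has no critical points
on $\Delta^+$.
\end{proposition}

\begin{proof}
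The set $\Delta^+\cap\Delta^-$ lies in a real hyperplane, so its image under the gradient
$(\partial\phi/\partial z_j)_j$ has measure zero in $\C^n$. After adding a small linear function
to $\phi$, we may therefore assume that $d\phi\ne0$ on $\Delta^+\cap\Delta^-$.
Let $D_\tau$ be the open polydisc of radius $1+\tau$, and consider the convex domains
\[
	D^\pm_\tau=\{z\in D_\tau:\pm(\Re z_1-s)>-\tau\},\qquad C_\tau=D^+_\tau\cap D^-_\tau.
\]
Fix $\tau>0$ so small that $\phi$ is holomorphic on $D^+_{4\tau}$ and $d\phi\ne0$ on $C_{4\tau}$.

\smallskip
\noindent{\em Step 1. There are entire functions $\xi_k$, without critical points in $D^+_\tau$,
which converge to $\phi$ uniformly on $C_{2\tau}$.}

If $n=1$, write $\phi'=e^\psi$ on $C_{4\tau}$, approximate $\psi$ by polynomials $\psi_k$,
and set $\xi_k(z)=\phi(s)+\int_s^z e^{\psi_k(t)}dt$.

If $n>1$, take a polynomial $P$ as close to $\phi$ as we wish near $\overline{C_{3\tau}}$, so that
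$dP\ne0$ on $\overline{C_{3\tau}}$. By Sard's theorem, adding a small linear function makes all
critical points of $P$ nondegenerate. They then form a discrete algebraic set, hence a finite set.
Choose $\sigma\in(s+2\tau,s+3\tau)$ with $\sigma\ne\Re q_1$ for all $q\in\mathrm{Crit}(P)$,
and let $e_2=(0,1,0,\ldots,0)$. As $m\to\infty$, the functions
\[
	P_m(z)=P\bigl(z+e^{m(z_1-\sigma)}e_2\bigr)
\]
tend to $P$ uniformly on $C_{2\tau}$. The inner map is an automorphism of $\C^n$, so the critical
points of $P_m$ are $q-e^{m(q_1-\sigma)}e_2$ with $q\in\mathrm{Crit}(P)$. If $\Re q_1>\sigma$, this
point tends to infinity. If $\Re q_1<\sigma$, it tends to $q$, and $q\notin\overline{D^+_\tau}$
because $q\notin\overline{C_{3\tau}}$. So $P_m$ has no critical points in $D^+_\tau$ for large $m$.

\smallskip
\noindent{\em Step 2. There are bounded linear operators
$T^\pm\colon H^\infty(C_\tau)\to H^\infty(D^\pm_\tau)$ such that $T^-c-T^+c=c$ on $C_\tau$.}

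Let $\chi$ be a smooth function of $\Re z_1$, equal to $0$ for $\Re z_1\le s-\tau/2$ and to $1$ for
$\Re z_1\ge s+\tau/2$. Extend $c\in H^\infty(C_\tau)$ by zero to $D_\tau$. Then $c\chi_{\bar z_1}$ is
smooth on $D_\tau$, and its Cauchy transform in the first variable,
\[
	Rc(z_1,z')=\frac1\pi\int_{|\lambda|<1+\tau}
	\frac{(c\chi_{\bar z_1})(\lambda,z')}{z_1-\lambda}\,d\mathrm{Area}(\lambda),
\]
is holomorphic in $z'$, satisfies $(Rc)_{\bar z_1}=c\chi_{\bar z_1}$, and is bounded by a constant
times $\sup|c|$. Take $T^-c=\chi c-Rc$ and $T^+c=(\chi-1)c-Rc$. Let $M$ be a bound for the norms
of $T^\pm$.

\smallskip
\noindent{\em Step 3. Gluing.}
By (ii), we can solve $\sum_j V_j\,\partial\phi/\partial z_j=1$ on $C_{4\tau}$ and approximate the
solution. This gives a polynomial map $V\colon\C^n\to\C^n$ with $|d\phi_z(V(z))-1|\le 1/(4M)$ on
$C_\tau$. Choose $r>0$ such that, for $z\in C_\tau$ and $|t|\le r$, the points $z+tV(z)$ stay in a
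compact subset of $C_{2\tau}$ and $|d\phi_{z+tV(z)}(V(z))-1|\le1/(3M)$. For these $z$ and $t$ put
\[
	G_k(z,t)=\xi_k\bigl(z+tV(z)\bigr)-\phi(z)-t.
\]
By Step 1, $\eta_k=\sup_{C_\tau}|G_k(\cdot,0)|$ tends to $0$, and for large $k$ we have
$|\partial G_k/\partial t|\le1/(2M)$ and $2M\eta_k\le r$. Hence $c\mapsto G_k(\cdot,T^+c)$ maps the
closed ball of radius $2\eta_k$ in $H^\infty(C_\tau)$ into itself, with Lipschitz constant $1/2$.
Let $c_k$ be its fixed point, and set $\beta_k(z)=z+(T^+c_k)(z)V(z)$ for $z\in D^+_\tau$. Then
\[
	\xi_k\circ\beta_k-\phi=c_k+T^+c_k=T^-c_k\quad\text{on } C_\tau.
\]
The left side is holomorphic on $D^+_\tau$ and the right side on $D^-_\tau$, so together they define
a function $Q_k\in\Ocal(D_\tau)$. Since $|T^\pm c_k|\le2M\eta_k$, the Cauchy estimates show that
$\|Q_k\|_{\Delta^-}\to0$ and that $\beta_k$ tends to the identity in $C^1(\Delta^+)$. For large $k$,
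the map $\beta_k$ thus sends $\Delta^+$ into $D^+_\tau$ with invertible differential, and
$\phi+Q_k=\xi_k\circ\beta_k$ has no critical points on $\Delta^+$. Fix a large $k$ and let $Q$ be a
Taylor polynomial of $Q_k$ of sufficiently high degree.
\end{proof}

We turn to the setting of Theorem \ref{th:exp}. Treating components separately, we assume that $X$
is connected of dimension $n$ and $h\not\equiv0$. For $g\in\Ocal(X)$ define
\[
	\mu_g=\Bigl|\frac{dh}{h}+dg\Bigr|\ \text{ on } X\setminus A,\qquad
	\mu_g=+\infty\ \text{ on } A,\qquad Z(g)=\mu_g^{-1}(0).
\]
Thus $Z(g)$ is the set of critical points of $he^g$ in $X\setminus A$. Applying (iii) to
$\rho=|h|^2$ near a point of $A$ gives $|dh/h|\ge c'|h|^{2\theta-2}$ off $A$, with $c'>0$ and
$2\theta-2<0$. Therefore $\mu_g\colon X\to[0,+\infty]$ is continuous, and $Z(g)$ is closed in $X$.
Note also that
\begin{equation}\label{eq:stable}
	\mu_{\tilde g}\ge\mu_g-|d(\tilde g-g)|\qquad\text{for all } g,\tilde g\in\Ocal(X).
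\end{equation}

The first of the next two lemmas links $X$ to the polydisc. It is used to prove the second.

\begin{lemma}\label{lem:peak}
Let $S\subset X$ be compact and $Y\subset X$ closed. Suppose that some $v\in\Ocal(X)$ satisfies
$|v|<1$ on $Y$ and $|v(q)|>1$ at a point $q\in S$. Then there are a holomorphic map
$\zeta\colon X\to\C^n$, a number $s\in(0,1)$, and a simply connected domain $U\subset X\setminus Y$
such that
\begin{itemize}
\item[\rm(a)] $\zeta(S)\subset\Delta$ and $\zeta(S)\not\subset\Delta^-$,
\item[\rm(b)] $\zeta$ maps $U$ biholomorphically onto a neighborhood of $\Delta^+$, and
\item[\rm(c)] $S\cap\zeta^{-1}(\Delta^+)\subset U$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:remove}
Let $K,L\subset X$ be compact sets, where $K$ is $\Ocal(X)$-convex, and let $g_0\in\Ocal(X)$ satisfy
$Z(g_0)\cap K=\varnothing$. For every $\epsilon>0$ there is $g\in\Ocal(X)$ with
$\|g-g_0\|_K<\epsilon$ and $Z(g)\cap L=\varnothing$.
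\end{lemma}

We first deduce the theorems and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{th:exp}]
Choose compact $\Ocal(X)$-convex sets $K=K_0\subset K_1\subset\cdots$ whose interiors cover $X$.
Starting from $g_0=0$, Lemma \ref{lem:remove} gives inductively functions $g_j\in\Ocal(X)$ and
positive numbers $\epsilon\ge\delta_0\ge\delta_1\ge\cdots$ with
\[
	\mu_{g_j}\ge\delta_j\ \text{ on } K_j,\qquad \|g_{j+1}-g_j\|_{K_j}<2^{-j-1}\delta_j.
\]
The limit $g=\lim g_j\in\Ocal(X)$ satisfies $\|g-g_j\|_{K_j}<\delta_j$ for all $j$. Hence
$|g|<\epsilon$ on $K$, and $Z(g)=\varnothing$ by \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We recall Oka's argument. Let $H$ be the given continuous function. Cover $X$ by coordinate balls
$U_j$ on which $A$ is the divisor of some $h_j\in\Ocal(U_j)$. Then $H=h_je^{c_j}$ with $c_j$
continuous on $U_j$. Each difference $c_i-c_j$ is a logarithm of $h_j/h_i$, so it is holomorphic.
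By (i), $c_i-c_j=b_i-b_j$ for some $b_j\in\Ocal(U_j)$. The functions $h_je^{b_j}$ agree on overlaps
and define $h\in\Ocal(X)$ with divisor $A$.

Theorem \ref{th:exp}, with $K=\varnothing$, gives a function $f=he^g$ with divisor $A$ and no
critical points off $A$. At a point $x\in A$ the function $f$ generates the ideal of $A$, so
$df_x\ne0$ exactly when $A$ is smooth at $x$. Thus $\mathrm{Crit}(f)=A_\sing$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:peak}]
We first find $p\in S\setminus Y$ and $u\in\Ocal(X)$ such that
\begin{equation}\label{eq:peak}
	u(p)=1,\qquad |u|<1\ \text{ on } S\setminus\{p\},\qquad du_p\ne0.
\end{equation}
Embed $X$ in $\C^N$ with a large multiple of $v$ as one of the coordinates. Then, for all
$a\in\C^N$ near $0$, we have $q\ne a$ and $|q-a|>|x-a|$ for every $x\in S\cap Y$.

The normal bundle $\Sigma=\{(x,a)\in X\times\C^N: x-a\perp T_xX\}$ is a manifold of real dimension
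$2N$. Its part $\Sigma'$ over the boundary $bS$ of $S$ in $X$ is closed and nowhere dense. The image
of $\Sigma'$ under the projection $\pi\colon\Sigma\to\C^N$ is meagre. Indeed, the critical values of
$\pi$ form a $\sigma$-compact null set by Sard's theorem, and $\pi$ is a local diffeomorphism off its
critical set. So we can choose $a\notin\pi(\Sigma')$ near $0$. Let $p$ be a point of $S$ farthest
from $a$. Then $p\notin Y$, and by the Cauchy--Schwarz inequality the function
\[
	u(x)=\frac12+\frac{\langle x-a,p-a\rangle}{2|p-a|^2}
\]
has the first two properties in \eqref{eq:peak}. The maximum principle now forces $p\in bS$.
Hence $p-a$ is not orthogonal to $T_pX$, which means that $du_p\ne0$.

Choose a holomorphic map $w\colon X\to\C^{n-1}$ with $w(p)=0$ such that $(u,w)$ are local coordinates
at $p$. (If $n=1$, omit $w$.) Use the maximum norm on $\C^{n-1}$. For some $r\in(0,1)$, the map
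$(u,w)$ takes a neighborhood $U\subset X\setminus Y$ of $p$ biholomorphically onto the polydisc
$\{|z_1-1|<r,\ |z'|<r\}$. By \eqref{eq:peak} and $w(p)=0$, we have $u^kw\to0$ uniformly on $S$ as
$k\to\infty$. Fix $k$ with $|u^kw|\le r/2$ on $S$, and put
\[
	\zeta=\bigl(u,\ 2r^{-1}u^kw\bigr).
\]
Then (a) holds for every $s\in(0,1)$. Since $u$ has no zeros in $U$, the map $\zeta$ takes $U$
biholomorphically onto $\{|z_1-1|<r,\ |z'|<2|z_1|^k\}$, an open set containing
$\Delta\cap\{z_1=1\}$. As $s$ increases to $1$, the compact sets $\Delta^+$ and
$S\cap\zeta^{-1}(\Delta^+)$ decrease to $\Delta\cap\{z_1=1\}$ and $\{p\}$, respectively.
So (b) and (c) hold for $s$ close to $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:remove}]
Let $\Gcal=\{g\in\Ocal(X):\|g-g_0\|_K<\epsilon\}$. Call a compact set {\em unavoidable} if it meets
$Z(g)$ for every $g\in\Gcal$, and suppose for a contradiction that $L$ is unavoidable. Since each
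$Z(g)$ is closed, the intersection of a chain of unavoidable sets is unavoidable. By Zorn's lemma
there is a minimal unavoidable set $E\subset L$.

Pick $q\in E\cap Z(g_0)$; then $q\notin K\cup A$. As $K$ is $\Ocal(X)$-convex, some
$v_0\in\Ocal(X)$ satisfies $|v_0|<1$ on $K$ and $|v_0(q)|>1$. For large $m$, Lemma \ref{lem:peak}
therefore applies with
\[
	S=K\cup E,\qquad Y=K\cup A,\qquad v=hv_0^m.
\]
Let $\zeta$, $s$ and $U$ be as in that lemma, and put $S^\pm=S\cap\zeta^{-1}(\Delta^\pm)$, so that
$S=S^-\cup S^+$. Since $S^+\subset U$ and $U\cap K=\varnothing$, we have $K\subset S^-$. On the other
hand, $S^-\ne S$ by (a). Hence $E\cap S^-$ is a proper compact subset of $E$, and by minimality
there is $g\in\Gcal$ with $\mu_g>0$ on $E\cap S^-$.

The function $h$ has a holomorphic logarithm on the simply connected domain $U\subset X\setminus A$.
By (b) we can apply Proposition \ref{prop:polydisc} to
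\[
	\phi=(\log h+g)\circ(\zeta|_U)^{-1}.
\]
Let $Q$ be the resulting polynomial, and set $\tilde g=g+Q\circ\zeta\in\Ocal(X)$. On $U$ we have
$he^{\tilde g}=e^{(\phi+Q)\circ\zeta}$, so $Z(\tilde g)$ misses $S^+$. Moreover,
$\|\tilde g-g\|_{S^-}$ is at most a fixed multiple of $\|Q\|_{\Delta^-}$, which can be made as small
as we wish. If it is small enough, then $\tilde g\in\Gcal$ because $K\subset S^-$, and $Z(\tilde g)$
misses $E\cap S^-$ by \eqref{eq:stable}. Thus $Z(\tilde g)\cap E=\varnothing$, although $E$ is
unavoidable. This contradiction proves the lemma.
\end{proof}

\begin{remark}
Let $\omega$ be a closed holomorphic $1$-form on $X$. In the above argument take $A=\varnothing$ and
$v=v_0$, replace $dh/h$ by $\omega$, and replace $\log h$ by a primitive of $\omega$ on $U$.
One obtains $g\in\Ocal(X)$ such that $\omega+dg$ has no zeros. Since closed holomorphic forms
represent all classes in $H^1(X;\C)$, this also reproves Majcen's theorem \cite[Theorem 1]{Majcen}
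that each such class contains a closed holomorphic $1$-form without zeros.
\end{remark}

\end{document}
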